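\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Lconj}{Conjecture}
\renewcommand{\theLconj}{\Alph{Lconj}}
\newtheorem{Lthm}[Lconj]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\ord}{ord}

\title{Kotschick's conjecture for conic bundle 4-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14F45. Secondary: 14D06, 14J35, 32Q55.}

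\begin{document}

\begin{abstract}
We show that a smooth projective $4$-fold with a conic bundle structure fibers over the circle if and only if it carries a holomorphic $1$-form without zeros. The same holds for fibrations in Fano $3$-folds of Picard number one, and for all iterated smooth blowups of these varieties. This proves Kotschick's conjecture for these classes in the only dimension where it is undecided. For conic bundles the underlying local statement is false, and the proof is global.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The real part of a holomorphic $1$-form without zeros on a smooth projective variety is a closed real $1$-form without zeros. By Tischler's theorem \cite{Tis70}, the variety is then a $C^\infty$ fiber bundle over the circle. Kotschick asked for the converse.

\begin{Lconj}[{\cite[Question 15]{Kot22}}]\label{conj}
A smooth projective variety which fibers over the circle carries a holomorphic $1$-form without zeros.
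\end{Lconj}

This is true for surfaces \cite{Kot22, Sch21} and for $3$-folds \cite{HS21}, also in the K\"ahler setting \cite{Pie}. Building on \cite{DHL24}, Schreieder and Yang \cite{SY} proved it when $\Alb_X$ is simple of dimension at least $\dim X-1$. In dimension $5$, and hence in all higher dimensions, it was recently disproved by Corr\^ea, Koll\'ar, Schreieder and Wang \cite{CKSW26}; see also \cite{CK26, SW26}. Their counterexample is uniruled. It comes from a morphism to a curve which has singular fibers but no vanishing cohomology, and they point out that the existence of such examples is open in dimension $4$.

We do not decide Conjecture~\ref{conj} for all $4$-folds. We prove it for the following uniruled ones, with no hypothesis on the Albanese variety.

\begin{Lthm}[=Theorem~\ref{thm:main}]\label{intro:main}
Let $X$ be obtained by a possibly empty sequence of blowups along smooth centers from a smooth projective $4$-fold $Y$ such that either
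\begin{enumerate}
\item $Y$ is a conic bundle over a smooth projective $3$-fold, or
\item $Y$ has a morphism to a curve for which $-K_Y$ is relatively ample and the general fiber is a Fano $3$-fold of Picard number one.
\end{enumerate}
Then $X$ fibers over the circle if and only if it carries a holomorphic $1$-form without zeros.
\end{Lthm}

No condition is imposed on the discriminant in (1). By a relative MMP and \cite{And85, Wis91}, the theorem therefore covers every smooth projective $4$-fold with an equidimensional morphism onto a $3$-fold whose general fiber is $\PP^1$.

Case (2) comes from a local statement. Fern\'andez de Bobadilla and Koll\'ar \cite{FdBK12} conjectured that a $\ZZ$-homology fiber bundle with smooth total space is a smooth morphism. The examples of \cite{CKSW26} show that this fails even for rational fibers. It holds in the following case.

\begin{Lthm}[=Theorem~\ref{thm:fano}]
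Let $g : X\to\DD$ be a projective morphism from a smooth $4$-fold to a disc, with $-K_X$ relatively ample and general fiber a Fano $3$-fold of Picard number one. If every $R^ig_*\ZZ$ is a local system, then $g$ is smooth.
\end{Lthm}

The analogous statement for conic bundles is false (Example~\ref{ex}), so case (1) takes two steps. We first classify the zeros of a $1$-form on a conic bundle which cohomology cannot detect: they lie over multiple elliptic fibers of the discriminant surface. We then exclude these on a projective variety. In the main case such a fiber produces a complete family of elliptic pencils with two distinguished members. The two kinds of cusps on the modular curves $X_1(m)$ prevent both members from degenerating, and this leaves no room for the singular fibers of the pencil.

\textbf{Conventions.} All varieties are complex and all constructible sheaves are taken in the analytic topology. We write $\chi$ for the topological Euler characteristic and $Z(\omega)$ for the zero set of a $1$-form. A \emph{cover} of a projective variety is connected and finite \'etale unless we say otherwise. A \emph{conic bundle} is a flat projective morphism whose fibers are plane conics.

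\section{Vanishing Cycles and Fibrations over the Circle}

For a holomorphic function $f$ and a constructible complex $F$, let $\varphi_fF$ be the cone of $F|_{f=0}\to\psi_fF$. Thus the stalks of $\varphi_fk$ are the reduced cohomology groups of the Milnor fibers. The functor $\varphi_f$ commutes with proper pushforward, and $\varphi_f[-1]$ preserves perverse sheaves \cite{KS90}.

If a closed holomorphic $1$-form $\omega$ pulls back to zero on a subvariety $K$, then near $K$ it has a unique primitive $f$ vanishing on $K$. We write $\varphi_\omega=\varphi_f$, or simply $\varphi$. The following terminology is adapted from \cite{CKSW26}.

\begin{defn}
A nonzero holomorphic $1$-form $\omega$ on a smooth projective variety $X$ has \emph{invisible zeros} if
\[ H^*\big(Z(\tau^*\omega),\varphi_{\tau^*\omega}k\big)=0 \]
for every cover $\tau : X'\to X$ and every prime field $k$.
\end{defn}

The next lemma follows the method of \cite{DHL24} and \cite{SY}.

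\begin{lemma}\label{lem:invisible}
If $X$ fibers over the circle, then a very general holomorphic $1$-form on $X$ has invisible zeros.
\end{lemma}

\begin{proof}
Let $a : X\to A$ be the Albanese map. There are countably many pairs $(\tau,k)$, so we may fix one. Put $\Bbbk=\overline{k(s)}$ and $P=R(a\tau)_*\Bbbk$. Pull back to $X'$ the rank one local system on the circle with monodromy $s$. Since $s$ is transcendental over $k$, the Wang sequence shows that it has no cohomology. This local system also comes from $A$. By semicontinuity, $H^*(A,P\otimes L)=0$ for a general rank one local system $L$.

Generic vanishing holds over any coefficient field \cite{BSS18}: a perverse sheaf on $A$, twisted by a general $L$, has cohomology only in degree $0$. So the perverse spectral sequence of $P\otimes L$ degenerates, and each perverse cohomology sheaf of $P$ has Euler characteristic zero. By the index theorem \cite{KS90, FK00}, this Euler characteristic is a sum, with positive coefficients, of the degrees of the projections $\Lambda\to H^0(A,\Omega^1_A)$, where $\Lambda$ runs over the components of the singular support. Hence none of these projections is dominant, and the graph of a general $\omega$ misses the singular support of $P$. This gives $R(a\tau)_*\varphi_{\tau^*\omega}\Bbbk=0$.
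\end{proof}

We will extract information from the monodromy in two ways.

\begin{lemma}\label{lem:acampo}
Let $f$ be a nonconstant holomorphic function on a connected manifold, and let $K\subset f^{-1}(0)$ be a compact union of connected components of its critical locus. If $H^*(K,\varphi_f\QQ)=0$, then $\chi(K)=0$.
\end{lemma}

\begin{proof}
By A'Campo \cite{AC73}, the Lefschetz number of the local monodromy at a critical point is zero. The alternating trace of the monodromy is therefore $-1$ on each stalk of $\varphi_f\QQ$ along $K$, and $-\chi(K)$ on $H^*(K,\varphi_f\QQ)$.
\end{proof}

\begin{lemma}\label{lem:unibranch}
Let $\Gamma\subset f^{-1}(0)$ be a compact curve and $F$ a constructible $\QQ$-sheaf with $H^*(\Gamma,\varphi_fF)=0$. Call $b\in\Gamma$ \emph{ordinary} if, near $b$, the sheaf $F$ is a rank one local system on a smooth surface $S$ on which $f$ is nonconstant. If all but finitely many points of $\Gamma$ are ordinary, then the curve $\{f|_S=0\}$ has only one branch at every ordinary point.
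\end{lemma}

\begin{proof}
At a general point of $\Gamma$ the function $f|_S$ is a power of a coordinate, so $1$ is not an eigenvalue of the monodromy on $\varphi_fF$. The unipotent summand of $\varphi_fF|_\Gamma$ thus has finite support and no cohomology, so it is zero. On the other hand, for a plane curve germ with $n$ branches, reduced or not, the Wang sequence shows that the monodromy invariants in $H^1$ of the Milnor fiber have dimension $n-1$.
\end{proof}

\begin{lemma}\label{lem:blowup}
Let $\sigma : X\to Y$ be the blowup of a smooth projective $4$-fold along a smooth connected center $S$ of dimension at most $2$. Suppose that $\sigma^*\omega$ has invisible zeros. Then so does $\omega$. If moreover $\omega$ has no zeros, then $\sigma^*\omega$ has none.
\end{lemma}

\begin{proof}
The zeros of $\sigma^*\omega$ lie over $Z(\omega)\cup Z(\omega|_S)$. Both $k_Y$ and $k_S[-2]$ are summands of $R\sigma_*k$, and the same is true on covers. Hence $\omega$ has invisible zeros, and $H^*(K,\varphi k_S)=0$ for each connected component $K$ of $Z(\omega|_S)$. It remains to see that there is no such $K$.

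Clearly $K$ is neither $S$ nor a point. So $S$ is a surface and $K$ is a curve. By Lemma~\ref{lem:unibranch}, $K$ is irreducible and the divisor of $f|_S$ near $K$ is $mK$, with $m\ge2$. The nearby fiber $S_t$ is compact, and $H^*(K,k)\to H^*(S_t,k)$ is an isomorphism. In degree $0$ this says that $S_t$ is connected. In degree $2$ the map is then multiplication by $m$, which is zero for suitable $k$.
\end{proof}

\section{Invisible Zeros on Mori Fiber Spaces}

\subsection{Conic Bundles}\label{sec:conic}

Let $\pi : X\to B$ be a conic bundle, with $X$ a smooth projective $4$-fold and $B$ a smooth $3$-fold. Let $\Delta\subset B$ be the discriminant, $\Delta_2\subset\Delta$ the locus of double lines, and $\Delta^\circ=\Delta\setminus\Delta_2$. Fix a holomorphic $1$-form $\omega$ on $B$ without zeros and put $Z=Z(\pi^*\omega)$. We begin with the local equations; compare \cite{Bea77}.

Near $b\in\Delta^\circ$ the bundle is $uv=\delta w^2$, where $\delta$ is an equation of $\Delta$. As $X$ is smooth, so is $\Delta^\circ$. The fiber $Z_b$ consists of the node if $\omega|_\Delta$ vanishes at $b$, and is empty otherwise. The two lines in each fiber define an \'etale double cover of $\Delta^\circ$. Let $\eta$ be its sign local system.

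Near $b\in\Delta_2$ the bundle is
\[ \alpha u^2+2\beta uv+\gamma v^2+w^2=0,\qquad \alpha(b)=\beta(b)=\gamma(b)=0, \]
and $\delta=\alpha\gamma-\beta^2$ is singular at $b$. Smoothness of $X$ means that
\[ [u:v]\longmapsto[u^2\,d\alpha+2uv\,d\beta+v^2\,d\gamma] \]
is a morphism from $\PP^1$ to the space of lines in $T^*_bB$. It is finite, and $Z_b$ is its fiber over $[\omega(b)]$. Hence $Z\to B$ is finite and $\dim\Delta_2\le1$.

Suppose that $\Delta_2$ contains a curve through $b$. After a linear change of $u,v$, the covectors $d\alpha,d\gamma$ are independent and $d\beta=0$ at $b$, so $\beta\in(\alpha,\gamma)\mathfrak m_b$. We read off the first two of the following facts. The third is the same computation over a surface.
\begin{enumerate}
\item[(i)] Along a curve in $\Delta_2$, the divisor $\Delta$ has two smooth transversal sheets, and $\eta$ is ramified along the curve on each sheet.
\item[(ii)] A curve germ in $\Delta_2$ on which $\omega$ restricts to zero lies in $\pi(Z)$.
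\item[(iii)] Let $S$ be a local level surface of a primitive of $\omega$. Away from $\pi(Z)$, the curve $\Delta\cap S$ is nodal, its nodes are the points of $\Delta_2\cap S$, and $\eta$ is ramified on both branches of each node.
\end{enumerate}

\begin{prop}\label{prop:local}
Suppose that $\pi^*\omega$ has invisible zeros. Let $\Gamma$ be a connected component of $\pi(Z)$, let $f$ be the primitive of $\omega$ near $\Gamma$ which vanishes on $\Gamma$, and put $B_t=\{f=t\}$. Then:
\begin{enumerate}
\item $\Gamma$ is a smooth elliptic curve contained in $\Delta^\circ$;
\item near $\Gamma$ we have $\Delta|_{B_0}=m\Gamma$ with $m\ge2$, and $\Delta\cap B_t$ is a connected smooth elliptic curve for small $t\neq0$;
\item the normal bundle $N_{\Gamma|B_0}$ has order exactly $m$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $K=Z\cap\pi^{-1}(\Gamma)$ and $\Delta_t=\Delta\cap B_t$. We have $\chi(K)=0$ by Lemma~\ref{lem:acampo}, so $\Gamma$ is not a point. Since $f$ is a submersion, constant sheaves on $B$ have no vanishing cycles. As $R^1\pi_*k=0$, the hypothesis gives
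\begin{equation}\label{eq:acyclic}
H^*(\Gamma,\varphi R^2\pi_*k)=0 .
\end{equation}

\emph{Step 1: $\Gamma$ is a curve and $\Delta_2\cap B_0$ is finite near $\Gamma$.}
Take coefficients in $\FF=\FF_2$. The class of $-K_{X/B}$ has degree $2$ on a smooth conic and degree $1$ on a line. Together with evaluation on the fiber cycle, it gives a sequence
\[ 0\to\FF_\Delta\to R^2\pi_*\FF\to\FF_B\to\FF_{\Delta_2}\to0, \]
which is exact on stalks. By \eqref{eq:acyclic}, for all $i$,
\begin{equation}\label{eq:mod2}
H^i(\Gamma,\varphi\FF_{\Delta_2})\cong H^{i+2}(\Gamma,\varphi\FF_\Delta).
\end{equation}

Suppose $\dim\Gamma=2$. Then $\Gamma=B_0$ is a smooth compact component of $\Delta$. Its intersection with the other components is $C=\Delta_2\cap\Gamma$. By (i), this is a possibly empty smooth curve along which the intersection is transversal. So $\varphi\FF_{\Delta_2}=\FF_C[1]$, and $\varphi\FF_\Delta$ is the extension by zero of $\FF_{\Gamma\setminus C}[1]$. By Poincar\'e duality, \eqref{eq:mod2} becomes
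\[ H^i(C,\FF)\cong H_{2-i}(\Gamma\setminus C,\FF). \]
Thus $C$ is nonempty and connected, say of genus $g$. With mod $2$ Betti numbers, we get $b_1(\Gamma\setminus C)=2g$ and $\chi(\Gamma)=4-4g$. Since $\eta$ is ramified along $C$, we have $b_1(\Gamma)\le2g-1$. Then $\chi(\Gamma)=2-2b_1(\Gamma)+b_2(\Gamma)>4-4g$, a contradiction.

So $\Gamma$ is a curve. The complex $\varphi\FF_\Delta|_\Gamma$ now has cohomology sheaves only in degrees $0$ and $1$, the latter with finite support. Hence its $H^3$ vanishes, and $H^1(\Gamma,\varphi\FF_{\Delta_2})=0$ by \eqref{eq:mod2}. This group surjects onto $H^2(\Gamma\cap\Delta_2,\FF)$, because $\psi_f\FF_{\Delta_2}$ is a sum of skyscraper sheaves. So $\Gamma\cap\Delta_2$ is finite, and (ii) finishes the step.

\emph{Step 2: an Euler characteristic identity.}
The irreducible components $\Gamma_i$ of $\Gamma$ are exactly the multiple components of $\Delta_0$ near $\Gamma$. Let $m_i\ge2$ be their multiplicities and $g_i$ their geometric genera. We have $R^2\pi_*\QQ=\QQ_B\oplus\cL$, where $\cL$ is the extension by zero of $\eta$. By \eqref{eq:acyclic} and Lemma~\ref{lem:unibranch},
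\begin{equation}\label{eq:unibranch}
\Delta_0\text{ has only one branch at each point of }\Gamma\cap\Delta^\circ .
\end{equation}

For $b\in\Gamma$, let $M_b$ be the intersection of $\Delta^\circ$ with the Milnor fiber of $f|_\Delta$ at $b$. Let $n_b$ be the sum of $m_i-1$ over all branches of $\Gamma$ at $b$, and put
\[ e_b=\begin{cases} n_b+1-\chi(M_b) & b\in\Delta^\circ,\\ n_b-\chi(M_b) & b\in\Delta_2.\end{cases} \]
The stalk of $\varphi\cL$ at $b$ has Euler characteristic $n_b-e_b$, and $e_b=0$ for almost all $b$. So \eqref{eq:acyclic} gives
\begin{equation}\label{eq:euler}
\sum_i(m_i-1)(2g_i-2)+\sum_be_b=0 .
\end{equation}

\emph{Step 3: lower bounds for $e_b$.}
Choose coordinates $(y,z,t)$ at $b$ with $t=f$, such that the line $z=0$ is not tangent to $\Delta_0$. We may take $\delta$ to be a Weierstrass polynomial in $y$, of degree $d$. Let $y_1,\dots,y_r$ be the distinct Puiseux roots of $\delta(y,z,0)$, with multiplicities $\mu_j$. Each has order at least $1$ in $z$. The number $r$ is the multiplicity of $(\Delta_0)_{\mathrm{red}}$ at $b$, and $d-r\ge n_b$.

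Put $c_j=\prod_{l\ne j}(y_j-y_l)^{\mu_l}$ and $p_j=\partial_t\delta(y_j,z,0)$. If $\mu_j\geq 2$ then $p_j\neq0$, by Step 1. For fixed $z\ne0$, the roots of $\delta$ near $y_j$ are to leading order those of $c_j(y-y_j)^{\mu_j}+tp_j$. Multiplying the values of $\partial_y\delta$ at all roots, we find that the discriminant of $\delta$ with respect to $y$ is $t^{d-r}U(z,t)$, where
\[ U(z,0)=\pm\prod_j\mu_j^{\mu_j}\,c_j\,p_j^{\mu_j-1}. \]
By (iii), $M_b$ is a nodal curve with its nodes removed. A node contributes $2$ to the discriminant and removes two points from the normalization. So Riemann--Hurwitz gives $\chi(M_b)=d-\ord_zU(z,0)$.

Now $\sum_j\ord_zc_j\ge(r-1)d$, and $\ord_zp_j\ge1$ when $b\in\Delta_2$. Therefore $-\chi(M_b)\ge(r-2)d$ always, and $-\chi(M_b)\ge(r-2)d+d-r$ when $b\in\Delta_2$. This yields the following table.
\[
\begin{array}{c|cc}
 & r=1 & r\ge2\\ \hline
b\in\Delta^\circ & e_b=0 & e_b>0\\
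b\in\Delta_2 & e_b\ge d-2\ge0 & e_b\ge2n_b>0
\end{array}
\]

\emph{Step 4: conclusion.}
The finite surjection $K\to\Gamma$ is bijective away from finitely many points, so $\chi(\Gamma)\le\chi(K)=0$.

Suppose that $\Delta_0$ has several branches at some point of $\Gamma$. All such points lie in $\Delta_2$ by \eqref{eq:unibranch}. Let $k_i$ be the total number of branches of $\Gamma_i$ at such points. Since $\Gamma$ is connected, every $k_i\ge1$. By \eqref{eq:euler} and the table,
\[ \sum_i(m_i-1)(2g_i-2+2k_i)\le0 . \]
Hence $g_i=0$ and $k_i=1$ for all $i$. Then $\Gamma$ is a bouquet of $2$-spheres, contradicting $\chi(\Gamma)\le0$.

So $\Gamma$ is irreducible and unibranch, and $\Delta_0=m\Gamma$ near $\Gamma$. Its geometric genus is positive because $\chi(\Gamma)\le0$. By \eqref{eq:euler} the genus is $1$ and every $e_b$ vanishes. The table shows that $\Gamma$ is smooth, and that it misses $\Delta_2$ unless $m=2$.

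Suppose $m=2$. As $K\to\Gamma$ is finite, $\pi_*\varphi\FF_X[3]$ is a perverse sheaf on $\Gamma$, of generic rank one and with Euler characteristic zero. On an elliptic curve, the Euler characteristic of a perverse sheaf is the total dimension of its local vanishing cycles. So this sheaf is a shifted local system. A rank one local system over $\FF_2$ is constant and has nonzero cohomology, a contradiction. This proves (1).

Now \eqref{eq:mod2} gives $H^0(\Gamma,\varphi\FF_\Delta)=0$, so $\Delta_t$ is connected near $\Gamma$. Thus $m\Gamma$ is a multiple fiber of a genus one fibration on the smooth surface $\Delta^\circ$, and $N_{\Gamma|\Delta}$ has order exactly $m$ \cite[III.8.3]{BHPV}. Finally $\Delta$ and $B_0$ are tangent along $\Gamma$, so $N_{\Gamma|\Delta}=N_{\Gamma|B_0}$.
\end{proof}

The curves in Proposition~\ref{prop:local} do occur locally. The following example is a variant of the quotient construction of \cite{CK26, CKSW26}.

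\begin{example}\label{ex}
Let $A$ be an elliptic curve with points $a_2,a_3$ of orders $2,3$, and let $\zeta$ be a primitive cube root of unity. Over $\PP^1\times\DD$, with $\DD$ a small disc, consider the conic bundle
\[ W:\quad uv=\big(x^3y^3-t(x^6+y^6)\big)w^2 . \]
The group $G=S_3\times\ZZ/2$ acts on $A\times W$ by
\[ (+a_3,\ x\mapsto\zeta x),\qquad(-1,\ x\leftrightarrow y),\qquad(+a_2,\ u\leftrightarrow v). \]
The surface $(A\times\PP^1)/G$ has only $A_1$ singularities, which lie off the discriminant. Its minimal resolution $S$ is uniruled with $q=0$, hence rational. On a punctured neighborhood of each singular point, $(A\times W)/G$ is the projectivization of a sum of two flat line bundles, so it extends over the exceptional curve as a $\PP^1$-bundle. We obtain a conic bundle $X\to S\times\DD$ with $X$ smooth.

The critical locus of $X\to\DD$ is the curve $A/\langle a_2,a_3\rangle$, with transversal singularity $x^3-uv$. A loop corresponding to $a_2+a_3$ acts on the vanishing lattice $\ZZ[\zeta]$ by $-\zeta$. Since $1+\zeta$ is a unit, the vanishing cycles have no integral cohomology. So $X\to\DD$ is a $\ZZ$-homology fiber bundle of simply connected $3$-folds which is not smooth.
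\end{example}

\subsection{Fano Fibrations}

\begin{theorem}\label{thm:fano}
Let $g : X\to\DD$ be a projective morphism from a smooth $4$-fold to a disc, with $-K_X$ relatively ample and general fiber a Fano $3$-fold of Picard number one. If every $R^ig_*\ZZ$ is a local system, then $g$ is smooth.
\end{theorem}

\begin{proof}
Suppose not. Shrinking the disc, we may assume that the critical scheme $Z$ is nonempty and supported in $X_0$, that $X$ retracts onto $X_0$, and that $-K_X$ is positive. Since $H^6(X_0,\ZZ)\to H^6(X_t,\ZZ)$ is an isomorphism, $X_0$ is irreducible and reduced. So $\dim Z\le2$. By Lemma~\ref{lem:acampo}, $\chi(Z)=0$.

Suppose $\dim Z\le1$. Let $\mathcal K$ be the Koszul complex $\bigwedge^4T_X\to\dots\to T_X\to\cO_X$ of $dg$, placed in degrees $-4,\dots,0$. Nakano vanishing on weakly $1$-complete manifolds \cite{Nak74} gives
\[ H^q(X,\textstyle\bigwedge^pT_X)=H^q(X,\Omega_X^{4-p}(-K_X))=0\qquad\text{for }q>p . \]
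Hence $H^1(X,\mathcal K)=0$. The cohomology sheaves of $\mathcal K$ are supported on $Z$, so this group surjects onto $H^1(Z,\cO_Z)$. Thus $Z_{\mathrm{red}}$ is a disjoint union of points and trees of rational curves, and $\chi(Z)>0$. This is a contradiction.

So $Z$ contains an irreducible surface $S$. Since $H^2(X,\cO_X)=0$, the ample generator of $H^2(X_t,\ZZ)=H^2(X,\ZZ)$ is the class of a line bundle $H$. Write $-K_X\equiv rH$ and $d=H^3\cdot X_t$. Because $H_4(X_0,\ZZ)\cong H_4(X_t,\ZZ)=\ZZ H$, the degree $H^2\cdot S$ is a positive multiple of $d$.

Let $\nu : V\to X_0$ be the normalization. Then $K_V=\nu^*K_{X_0}-D$, where the conductor satisfies $\nu_*D\ge2S$. So the sectional genus $g(V,H)$ satisfies
\[ 2g(V,H)-2=(K_V+2H)\cdot H^2\le(2-r)d-2d=-rd . \]
A normal polarized $3$-fold has nonnegative sectional genus, and has $\Delta$-genus zero if the sectional genus is zero \cite{Fuj89}. Hence $rd\le2$, and $V$ is $\PP^3$ or a quadric. In particular, $X_0$ has a resolution with $b_3=0$.

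The monodromy is trivial, so $H^3(X_0,\QQ)$, which equals the limit Hodge structure, is pure of weight $3$. It therefore injects into $H^3$ of a resolution, and $b_3(X_t)=0$. But the only Fano $3$-folds of Picard number one with $rd\le2$ have $(r,d)=(1,2)$ or $(2,1)$, and then $b_3=104$ or $42$ \cite{IP99}.
\end{proof}

\section{Multiple Fibers of the Discriminant}

In this section we show that the curves of Proposition~\ref{prop:local} cannot occur on a projective variety. We use the following results of Hao and Schreieder.

\begin{theorem}[{\cite[\S1]{HS21}}]\label{thm:HS}
Let $B$ be a smooth projective $3$-fold.
\begin{enumerate}
\item Suppose there is a holomorphic $1$-form $\omega_0$ such that $(H^*(B',\CC),\wedge\omega_0)$ is exact on every cover $B'\to B$. Then $B$ has a holomorphic $1$-form without zeros.
\item Suppose $B$ has such a form and is not uniruled. Then $B$ is obtained from a smooth minimal model by successive blowups of elliptic curves which are not contracted by the Albanese map. A cover of this minimal model is a product $S\times A$, with $A$ an abelian variety of positive dimension.
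\end{enumerate}
\end{theorem}

The other ingredient is an observation about modular curves. For a genus one fibration over a curve, the \emph{vanishing cycle} at a pole of the $j$-invariant means that of the semistable reduction.

\begin{lemma}\label{lem:cusps}
Consider a genus one fibration over a smooth projective curve $T$, with a monodromy invariant character $\theta$ of order $m\ge2$ of the fundamental group of the general fiber. If $j$ is nonconstant, then $\theta$ is trivial on the vanishing cycle at some pole of $j$, and nontrivial on it at another.
\end{lemma}

\begin{proof}
The character is a point of order $m$ on the Jacobian, so it defines a morphism $T\to X_1(m)$. This is surjective if $j$ is nonconstant. The cusps of $X_1(m)$ correspond to Tate curves $\CC^*/q^\ZZ$ with a character of order $m$. Whether the character is trivial on the unit circle depends only on the cusp, and both possibilities occur.
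\end{proof}

\begin{prop}\label{prop:global}
In the situation of \S\ref{sec:conic}, if $\pi^*\omega$ has invisible zeros, then it has no zeros.
\end{prop}

\begin{proof}
Suppose that there is a curve $\Gamma$ as in Proposition~\ref{prop:local}, and put $N=N_{\Gamma|B_0}$. From
\[ 0\to N\to N_{\Gamma|B}\to\cO_\Gamma\to0 \]
we get $K_B\cdot\Gamma=0$. The hypotheses persist when we replace $B$ by a cover and $\Gamma$ by a component of its preimage. In particular, $N$ stays nontrivial on every cover.

It follows that $\Gamma$ is contracted by the Albanese map $a$, on every cover. Otherwise $H_1(\Gamma,\ZZ)$ would inject into $H_1(\Alb_B,\ZZ)$, and the cover induced by multiplication by a sufficiently divisible integer would trivialize $N$.

\emph{Case 1: some cover has Albanese dimension at least $2$.}
Replace $B$ by this cover. We first show that $B$ is not uniruled. If $a$ contracted the surface $B_0$, then $B_0$ would lie in a compact leaf of $\omega$ contracted by $a$. Such a leaf has trivial normal bundle, which is impossible by the Hodge index theorem on a general hyperplane section.

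So some local coordinate $s$ on $\Alb_B$, centered at $a(\Gamma)$, is not identically zero on $B_0$. As $\deg N=0$, its divisor on $B_0$ is a multiple of $\Gamma$ near $\Gamma$. Therefore $(f,s)$ is a proper map with one-dimensional fibers on a small neighborhood of $\Gamma$. Its general fibers are contracted by $a$ and have degree zero on $K_B$, so they are unions of elliptic curves. Hence the general fiber of $a$ is a union of elliptic curves, and $B$ is not uniruled.

By Theorem~\ref{thm:HS}(2), after a further cover there is a birational morphism $B\to S\times A$ to a minimal model, of the kind described there. An elliptic curve in the exceptional locus dominates one of the centers, so it is not contracted by $a$. Thus $\Gamma$ is not contained in the exceptional locus, and $K_B\cdot\Gamma=0$ shows that it is disjoint from it. Since $a$ contracts $\Gamma$, we have $\Gamma\subset S\times\{\mathrm{pt}\}$, where $S$ is a surface and $A$ is an elliptic curve.

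The Albanese map of $S$ is nonconstant and contracts the curve $\Gamma$, which has $\Gamma^2=0$. So some multiple $k\Gamma$ is a fiber of a fibration of $S$ over a curve of positive genus. That curve has a branched Galois covering with ramification index $k$ over this one point and no other branching. It induces a cover of $S$ on which the normal bundle of $\Gamma$ becomes trivial. Then $N_{\Gamma|B}$ is trivial, so it cannot contain the nontrivial degree zero line bundle $N$. This is a contradiction.

\emph{Case 2: every cover has Albanese dimension $1$.}
Since $\omega$ has no zeros, the Albanese map is a smooth morphism $g : B\to E$ to an elliptic curve, with connected fibers $B_t$. We take $0=g(\Gamma)$. The period map of $R^1g_*\ZZ$ is constant, so its monodromy is finite. If $R^1g_*\ZZ$ were nonzero, the invariant cycle theorem would give a cover of larger Albanese dimension. Hence
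\begin{equation}\label{eq:q}
H^1(B_t,\cO_{B_t})=0 .
\end{equation}
We contradict this in four steps.

\emph{Step 1: the component of $\Delta$ through $\Gamma$.}
Call this irreducible component $D$, and let $E'\to E$ be the finite part of the Stein factorization of its normalization. A ramification point would give a multiple fiber whose nearby fibers are disconnected, contrary to Proposition~\ref{prop:local}(2). So after the \'etale base change $E'\to E$ we may assume that all fibers $D_t$ are connected. Then $D_0=m\Gamma$.

There is no curve in $D\cap\Delta_2$. Indeed, a horizontal one would meet $\Gamma$, and a vertical one would lie in $\pi(Z)$ by (ii), whereas $\pi(Z)\subset\Delta^\circ$. Thus $D$ is a connected component of $\Delta$.

By Proposition~\ref{prop:local} and (iii), each $D_t$ is a multiple of a smooth elliptic curve, or a singular nodal curve of arithmetic genus one. In the second case, $\eta$ is ramified on the normalization exactly at the preimages of the nodes. So every vertex of the dual graph has even valence, and $D_t$ is a cycle of rational curves. Then $j$ has a pole at $t$, and $\eta$ is nontrivial on the vanishing cycle. As every pole of $j$ arises in this way, Lemma~\ref{lem:cusps} shows that the second case never occurs.

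\emph{Step 2: an elliptic fibration on $B$.}
Since $H^*(\Gamma,N)=0$, the curve $\Gamma$ deforms to smooth elliptic curves $\Gamma_t\subset B_t$ for small $t$. By \eqref{eq:q}, the equality $D_0=m\Gamma$ deforms to a linear equivalence $D_t\sim m\Gamma_t$. For $t\ne0$ the two curves are distinct and have intersection number zero, so they are disjoint. By semicontinuity, $h^0(B_t,\cO(D_t))\ge2$ for all $t\in E$.

For any $t$, Step 1 gives $D_t=m'\Gamma'$, with $\Gamma'$ a smooth elliptic curve of self-intersection zero. If $m'>1$, its normal bundle has order $m'$ by Proposition~\ref{prop:local}(3). In all cases $h^0(\cO((m'-1)\Gamma'))=1$ and $h^0(\cO(D_t))\le2$. So $|D_t|$ is a base-point-free pencil for every $t$. These pencils define a flat genus one fibration
\[ h : B\to\Sigma=\PP\big(g_*\cO_B(D)\big) \]
over a ruled surface, and $D=h^*\sigma_1$ for a section $\sigma_1$ of $\Sigma\to E$.

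The points $h(\Gamma_t)$ lie on an irreducible curve $\sigma_2\ne\sigma_1$, over whose general point the fiber of $h$ is $m$ times a smooth elliptic curve. So $h^*\sigma_2=mD'$ for a prime divisor $D'$. The curves $\sigma_1$ and $\sigma_2$ meet at $h(\Gamma)$.

\emph{Step 3: every fiber of $h$ over $\sigma_2$ contains an elliptic curve.}
The line bundle $\cO(D')$ has order $m$ on the general fiber of $D'\to\sigma_2$. Let $\theta$ be the corresponding character. Fix $p\in\sigma_2$ and a neighborhood $V$ of $p$ such that $h^{-1}(V)$ retracts onto $F=h^{-1}(p)$. Extracting an $m$-th root of a local equation of $\sigma_2$ gives an \'etale covering of $h^{-1}(V)$ which induces $\theta$. So $F$ is not simply connected. Since $F$ is a fiber of a smooth elliptic surface $B_t$, Kodaira's classification leaves two possibilities.
\begin{enumerate}
\item[(a)] $F$ is supported on an elliptic curve with trees of rational curves attached. The cup product of a basis of $H^1(F,\QQ)=H^1(h^{-1}V,\QQ)$ is nonzero on the fiber class. So this group maps isomorphically to $H^1$ of every nearby fiber with smooth support. In particular, all local monodromy over $V$ is trivial, and $j$ is finite at $p$ along $\sigma_2$.
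\item[(b)] All components of $F$ are rational and $\pi_1(F)=\ZZ$. Let $\xi$ generate $H^1(h^{-1}V,\ZZ)$. The character $\theta$ factors through $\xi$. So along any branch of $\sigma_2$ at $p$, the class $\xi$ restricts to a nonzero invariant class on the nearby fibers of $D'$.
\end{enumerate}

In case (b), $j$ has a pole at $p$ along each branch. If not, the local monodromy would have finite order and eigenvalue $1$, so it would be trivial. The special fiber of a resolution of $D'$ would then be supported on an elliptic curve with rational trees attached. The map from this elliptic curve to $F$ factors through $\PP^1$. So $\xi$ would vanish on the special fiber, and hence on the nearby fibers, which is false.

By the Picard--Lefschetz formula, the invariant class $\xi$ is zero on the vanishing cycle, so $\theta$ is trivial on it. By (a), every pole of $j$ on the normalization of $\sigma_2$ arises in this way. Lemma~\ref{lem:cusps} now excludes (b).

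\emph{Step 4: the contradiction.}
Let $R\subset\Sigma$ be an irreducible curve around which $R^1h_*\QQ$ has nontrivial monodromy. All fibers over $\sigma_1\cup\sigma_2$ are of type (a), so $R\cdot\sigma_1=R\cdot\sigma_2=0$. As $\Sigma$ has Picard number two, $\sigma_1$ and $\sigma_2$ are numerically proportional. They meet, so $\sigma_1^2>0$, and $R^2<0$ by the Hodge index theorem. A geometrically ruled surface has at most one negative curve, and it is a section.

Hence for general $t$, the elliptic surface $B_t\to\PP^1$ has nontrivial monodromy around at most one point, and so around none. All fibers of its relatively minimal model are then multiples of smooth curves. This gives $\chi(\cO_{B_t})=0$, contradicting \eqref{eq:q}.
\end{proof}

\section{Main results}

\begin{theorem}\label{thm:main}
Let $X$ be obtained by a possibly empty sequence of blowups along smooth centers from a smooth projective $4$-fold $Y$ such that either
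\begin{enumerate}
\item $Y$ is a conic bundle over a smooth projective $3$-fold, or
\item $Y$ has a morphism to a curve for which $-K_Y$ is relatively ample and the general fiber is a Fano $3$-fold of Picard number one.
\end{enumerate}
Then $X$ fibers over the circle if and only if it carries a holomorphic $1$-form without zeros.
\end{theorem}

\begin{proof}
One direction is Tischler's theorem. Suppose that $X$ fibers over the circle, and let $\omega$ be a very general holomorphic $1$-form. By Lemmas~\ref{lem:invisible} and~\ref{lem:blowup}, the corresponding form on $Y$ has invisible zeros, and it is enough to show that it has no zeros on $Y$. In both cases the general fiber is rationally connected, so all holomorphic $1$-forms come from the base.

In case (1), let $B$ be the base. By Schreieder's theorem \cite{Sch21}, there is a holomorphic $1$-form $\omega_0$ such that $(H^*(X',\CC),\wedge\omega_0)$ is exact on every cover $X'\to X$. For a cover $B'\to B$, the ring $H^*(B',\CC)$ is a direct summand of $H^*(X\times_BB',\CC)$ as an $H^*(B',\CC)$-module. So Theorem~\ref{thm:HS}(1) gives a holomorphic $1$-form without zeros on $B$. Having no zeros is a Zariski open condition, so $\omega$ has no zeros on $B$. By Proposition~\ref{prop:global} it has none on $Y$.

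In case (2), let $g : Y\to T$ be the fibration, where we may take $T$ smooth. The curve $T$ has positive genus. If its genus were at least $2$, then $\omega$ would have a simple zero at a regular value of $g$. The vanishing cycles along that fiber would form a constant sheaf of rank one, which has nonzero cohomology. So $T$ is elliptic, and the zeros of $\omega$ are the critical points of $g$. The integral vanishing cohomology of each fiber is finitely generated, and it is zero with coefficients in every prime field. Hence it is zero, and every $R^ig_*\ZZ$ is a local system. By Theorem~\ref{thm:fano}, $g$ is smooth, so $\omega$ has no zeros on $Y$.
\end{proof}

\end{document}
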